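\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathbb C}
\title{Deriving all regular soliton solutions via constrained flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} We consider the constrained flows of the self-adjoint matrix Gelfand--Dickey hierarchies. Every solution that is regular on the $x$-axis and lies on the vacuum level of the integrals of motion is shown to come from a positive Gram matrix, and we determine which Gram matrices occur. This classifies the decaying solutions of the matrix KdV constrained flows of every order, on every constant background. In particular, all finite-energy solutions of the stationary KdV hierarchy are multisolitons.

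\section{Introduction}

Constrained flows reduce a soliton equation to a pair of commuting finite-dimensional systems, one in $x$ and one in $t$ (see [1,2]). Zeng [3] obtained the $N$-soliton solution of the KdV equation from the lowest constrained flow by setting its integrals of motion to zero. The mKdV equation was treated likewise in [4]. The converse problem is to show that nothing else arises, and it has been solved in some cases of low order. For the lowest KdV flow with focusing sign, the $H^1$ solutions were classified for two components in [5]. Guo, Luo and Wei [6] classified them for any number of components and proved their nondegeneracy (see also [7]). Luo, Wei, Wei and Zhen [8] classified the real symmetric $2\times2$ solutions of the matrix version. For higher flows, Albert and Nguyen [9] asked whether every finite-energy solution of a stationary KdV equation is a multisoliton. They proved this for the fourth-order equation. At higher orders they left open the step of deciding which explicit solutions are free of real poles.

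In this paper we solve the converse problem for self-adjoint Lax operators of any order and matrix size, and for constrained flows of any order coprime to that of the operator (Theorem 1). No behaviour at infinity is assumed. For the matrix KdV hierarchy this yields all solutions that approach a constant potential (Theorem 2), and it answers the question of [9] at every order. For the lowest flow we also obtain a parametrization, mass formulas and nondegeneracy for matrices of any size (Theorem 3). This contains the classifications in [6,8].

Several ingredients are classical. The intertwining operator in Section 3 comes from the Burchnall--Chaundy--Krichever construction [10,11]. The final formula is a binary Darboux transformation [12--14], and it is well known that positivity of its Gram matrix is sufficient for regularity. The new step is to prove that every regular solution has this positive form, which we do by a spectral factorization. For the KP equation, the corresponding regularity problem on smooth spectral curves was solved in [15]. The curves here are singular and may be reducible.

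\section{Constrained flows}

We use formal pseudo-differential operators in $\p=d/dx$ with smooth matrix coefficients [16]. The differential part, negative part and formal adjoint of $X$ are $X_+$, $X_-$ and $X^\dagger$. A star denotes the conjugate transpose. Let
\begin{equation}
L=(-i\p)^m+u_{m-2}\p^{m-2}+\dots+u_0,\qquad L^\dagger=L,\qquad m\ge2,
\end{equation}
have $d\times d$ coefficients, and let $L^{1/m}=-i\p+\cdots$. Fix a real polynomial $h$ whose degree $n$ is coprime to $m$. Fix also real matrices
\[
\La=\mathrm{diag}(\la_1,\dots,\la_N),\qquad \alpha=\mathrm{diag}(\alpha_1,\dots,\alpha_N),\qquad \alpha_j\ne0 .
\]
We allow $N=0$. We also allow $\la_i=\la_j$, provided that $\alpha_i$ and $\alpha_j$ then have the same sign. For a $d\times N$ matrix function $\Phi$, put
\begin{equation}
P=\big(ih(L^{1/m})\big)_++\Phi\alpha\p^{-1}\Phi^*,\qquad\text{so that}\quad P^\dagger=-P .
\end{equation}
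The $x$-constrained flow is
\begin{equation}\label{xf}
L\Phi=\Phi\La,\qquad [P,L]=0 .
\end{equation}
A solution is called \emph{regular} if it is smooth on the whole real line. For a real polynomial $q$, the $t$-constrained flow is the restriction to \eqref{xf} of
\begin{equation}\label{tf}
L_t=[Q,L],\qquad \Phi_t=Q\Phi,\qquad Q=\big(iq(L^{1/m})\big)_+ .
\end{equation}

For $L=-\p^2+u$ we may take $h(z)=zp(z^2)$, because the even part of $h$ only adds a polynomial in $L$ to $P$. Let $R_p(u)$ be the coefficient of $\p^{-1}$ in $ip(L)L^{1/2}$. Then \eqref{xf} reads
\begin{equation}\label{kf}
-\Phi''+u\Phi=\Phi\La,\qquad \big(R_p(u)-\Phi\alpha\Phi^*\big)'=0 .
\end{equation}
For $d=1$, $R_p(u)$ is an arbitrary real combination of the gradients of the KdV Hamiltonians. The case $N=0$ is the stationary hierarchy. The flow treated in [3] has $p=1$ and $R_p(u)=-u/2$, and $q(z)=4z^3$ gives the KdV equation.

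The Lax representation is obtained as follows. Lagrange's identity gives $\Phi^*L-\La\Phi^*=\p\,\mathcal C$, where $\mathcal C$ is a differential operator of order $m-1$. Hence
\begin{equation}\label{Pl}
P=P_\la-\Phi\alpha(\la-\La)^{-1}\p^{-1}\Phi^*(L-\la),\qquad P_\la=P_++\Phi\alpha(\la-\La)^{-1}\mathcal C .
\end{equation}
By \eqref{xf},
\[
(L-\la)P_\la=\big[P+(L-\la)\Phi\alpha(\la-\La)^{-1}\p^{-1}\Phi^*\big](L-\la),
\]
and the bracket has no negative part. So $P_\la$ acts on the $md$-dimensional space of solutions of $Lf=\la f$. Its matrix $M(\la,x)$ in the coordinates $(f,\dots,f^{(m-1)})(x)$ is the Lax matrix. It is rational in $\la$ and changes by conjugation as $x$ varies. Therefore
\[
\chi(\la,\mu)=\det\big(\mu-M(\la,x)\big)
\]
generates integrals of motion.

A \emph{vacuum} is a solution with $\Phi=0$ whose operator $L_0$ has constant coefficients and is diagonal in some orthonormal basis. For $m=2$ this means $L_0=-\p^2+B$ with any Hermitian $B$. Grouping equal entries, we write $L_0$ and the corresponding operator $P_0$ as
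\[
L_0=\bigoplus_b\ell_b(\p)I_{d_b},\qquad P_0=\bigoplus_b\mu_b(\p)I_{d_b},
\]
with distinct polynomials $\ell_b$. All the $\mu_b$ have the same leading term $ck^n$. The integrals of the vacuum are given by
\begin{equation}\label{chi0}
\chi_0(\la,\mu)=\prod_b\ \prod_{\ell_b(k)=\la}\big(\mu-\mu_b(k)\big)^{d_b}.
\end{equation}
For generic $\la$, different pairs $(b,k)$ give different roots. Indeed, $\C(\ell_b,\mu_b)=\C(k)$, since the index of this subfield divides both $m$ and $n$. If $(\ell_b,\mu_b)(k)=(\ell_{b'},\mu_{b'})(k')$ along a curve, it follows that $k'=\epsilon k+\delta$. The leading terms give $\epsilon^m=\epsilon^n=1$, so $\epsilon=1$. The absence of $k^{m-1}$ from $\ell_b$ and $\ell_{b'}$ then gives $\delta=0$ and $b=b'$.

We shall use the following rules, in which $X$ is a differential operator:
\begin{equation}\label{rules}
\begin{gathered}
(Xf\p^{-1}g^*)_-=(Xf)\p^{-1}g^*,\qquad (f\p^{-1}g^*X)_-=f\p^{-1}(X^\dagger g)^*,\\
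\p^{-1}\omega'\p^{-1}=\omega\p^{-1}-\p^{-1}\omega .
\end{gathered}
\end{equation}
They remain true when $\p^{-1}$ is read as $\int_{-\infty}^x$, acting on functions that vanish near $-\infty$. For real-analytic $f$ and $g$, the formal series $f\p^{-1}g^*$ determines the kernel $f(x)g(y)^*$. So the two readings give the same identities for such operators.

\section{Deriving the soliton solutions}

Take a regular solution of \eqref{xf} with $\chi=\chi_0$. For the flow of [3], this is the condition that all the integrals $F_j$ of that paper vanish.

\medskip
We first construct a differential operator $W$ with $LW=WL_0$. Fix $b$ and put $\la=\ell_b(k)$, with $k$ complex and large. In the coordinates $y_j=k^{-j}f^{(j)}$, $0\le j<m$, formula \eqref{Pl} gives
\[
M=ck^n\big(\mathcal J^n+O(k^{-1})\big),
\]
locally uniformly in $x$. Here $\mathcal J$ is the cyclic shift of the $y_j$. Since $n$ and $m$ are coprime, the eigenspace of the unitary matrix $\mathcal J^n$ for the eigenvalue $1$ is $y_0=\dots=y_{m-1}$. Thus every solution in the generalized eigenspace of $P_\la$ for $\mu_b(k)$ satisfies
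\begin{equation}\label{est}
|y|\le \mathrm{const}\,|f|,\qquad |f'-kf|\le \mathrm{const}\,|f| ,
\end{equation}
locally uniformly in $x$.

By \eqref{chi0}, this generalized eigenspace has dimension $d_b$ over $\C(k)$. Choose a basis whose initial data at $x=0$ are polynomial in $k$, and let $f_b(k,x)$ be the resulting $d\times d_b$ solution. By \eqref{est}, $f_b(k,0)$ has full column rank. After column reduction and multiplication of the columns by powers of $k$, we may assume that its leading term is $k^s$ times an isometric matrix, with the same $s$ for all $b$.

The function $e^{-kx}f_b$ is entire in $k$. By \eqref{est} and Gronwall's inequality it is $O(k^s)$, so it is a polynomial in $k$. Hence $f_b=W_be^{kx}$ for a differential operator $W_b$ of order $s$, with coefficients that are smooth on the whole line. Placing the $W_b$ side by side and using \eqref{Pl}, we obtain
\begin{equation}\label{W}
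LW=WL_0,\qquad PW=W\widetilde P .
\end{equation}
Here $\widetilde P$ is block diagonal with constant coefficients, and the symbol of its block $b$ is rational with $\mu_b(k)$ as its only eigenvalue. The terms of order $s+m-1$ in the first equation show that the leading coefficient of $W$ is constant.

\medskip
We now show that $W^\dagger W$ is block diagonal with constant coefficients. It commutes with $L_0$, so the symbol $\xi(k,x)$ of its block $(b,b')$ satisfies
\[
\ell_b(k+\p_x)\xi=\ell_{b'}(k)\xi .
\]
Comparing powers of $k$ from the top down shows that $\xi$ is a polynomial in $x$. If $\xi\neq0$ has leading term $x^j\eta(k)$, the terms in $x^j$ give $b=b'$. Those in $x^{j-1}$ then give $j\ell_b'\eta=0$, so $j=0$, as claimed.

In particular, the leading coefficient of $W$ is unitary. We replace $L_0$ by its conjugate under this matrix, and can then take $W$ to be monic.

For $g\in C_0^\infty(\mathbb R)$ we have $\int g^*W^\dagger Wg=\|Wg\|^2\ge0$. So the symbol of $W^\dagger W$ is nonnegative on the imaginary axis. This is where regularity on the whole line is used. By the matrix Fej\'er--Riesz theorem [17, Ch.~12], a matrix polynomial with leading term $(-1)^sk^{2s}I$ that is nonnegative on the imaginary axis equals $T(-\bar k)^*T(k)$, where $T$ is monic of degree $s$ and $\det T(k)\ne0$ for $\mathrm{Re}\,k>0$. Applying it to each block gives
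\[
W^\dagger W=T^\dagger T,\qquad [T,L_0]=0 .
\]

Set $V=WT^{-1}$, where $T^{-1}$ is the Volterra inverse. The kernel of $T^{-1}$ is an exponential polynomial in $x-y$, so
\begin{equation}\label{V}
V=I-Z\p^{-1}\Pi^* .
\end{equation}
Here $Z$ and $\Pi$ are $d\times r$ matrices, each with linearly independent columns, and the entries of $\Pi$ are exponential polynomials. We allow $r=0$.

We claim that $V$ is an isometry from $L^2(a,\infty)$ to itself for every $a$. It is isometric on $TC_0^\infty(a,\infty)$, because $\|Wg\|=\|Tg\|$. This set is dense: its orthogonal complement consists of $L^2(a,\infty)$ solutions of $T^\dagger g=0$, and all exponents of that equation have $\mathrm{Re}\,k\ge0$. Since $V$ is continuous into $L^2_{\rm loc}$, the claim follows.

To the right of the support of a test function $g$ we have $Vg=-Z\int\Pi^*g$, and $\int\Pi^*g$ can be any vector. Hence $\Sigma(x)=\int_x^\infty Z^*Z$ is finite. If $g_1$ is supported to the left of $g$, then $Vg_1$ and $Vg$ are orthogonal. Therefore
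\[
0=\int(Vg)^*Z=\int g^*(Z-\Pi\Sigma)
\]
for every $g$. So $Z=\Pi\Sigma$ and $\Sigma'=-\Sigma\Pi^*\Pi\Sigma$. If $\Sigma v$ vanishes at one point, this equation makes it vanish everywhere, so that $Zv=0$ and $v=0$. Thus $S=\Sigma^{-1}$ is positive definite on the whole line, and $S'=\Pi^*\Pi$. It follows that $\Pi\in L^2(-\infty,0)$, so all exponents of $\Pi$ have positive real part. We arrive at
\begin{equation}\label{S}
Z=\Pi S^{-1},\qquad S=S_0+\int_{-\infty}^x\Pi^*\Pi,\qquad S_0\ge0 .
\end{equation}

For any $V$ of the form \eqref{V}, \eqref{S}, the last rule in \eqref{rules} gives $V^{-1}=V^\dagger=I+\Pi\p^{-1}Z^*$. By \eqref{W}, the operator $V^\dagger PV=T\widetilde PT^{-1}$ has constant coefficients, and it is skew-adjoint. On the imaginary axis, each block of its symbol is skew-Hermitian with the single eigenvalue $\mu_b(k)$, and is therefore scalar. Hence
\begin{equation}\label{dress}
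L=VL_0V^\dagger,\qquad P=VP_0V^\dagger .
\end{equation}
In particular the coefficients of $L$ are real-analytic, and so is $\Phi$.

\medskip
It remains to find the conditions on $\Pi$ and $S_0$. We need two facts about an operator \eqref{V}, \eqref{S}, which we also apply to exponential polynomials $\pi$ that decay at $-\infty$. The first is
\begin{equation}\label{range}
V\Pi=ZS_0,\qquad\text{and}\qquad V\pi=Zv\ \Longrightarrow\ \pi=\Pi y\ \text{ with $y$ constant}.
\end{equation}
The identity is immediate. For the implication, put $y=S^{-1}(v+\int_{-\infty}^x\Pi^*\pi)$. Then $\pi=\Pi y$ and $Sy'=\Pi^*\pi-S'y=0$.

The second fact is that, for a differential operator $X$ with constant coefficients,
\begin{equation}\label{neg}
(VXV^\dagger)_-=(VX\Pi)\p^{-1}Z^*-Z\p^{-1}(VX^\dagger\Pi)^* .
\end{equation}
To see this, take a test function $g$ and write
\[
V^\dagger g=\Pi\int Z^*g+\tilde g,\qquad \tilde g=g-\Pi\int_x^\infty Z^*g .
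\]
The function $\tilde g$ vanishes to the right of the support of $g$, and Fubini's theorem gives $\int\pi^*\tilde g=\int(V\pi)^*g$. To the right of that support we therefore have
\[
VX\tilde g=-Z\int(X^\dagger\Pi)^*\tilde g=-Z\int(VX^\dagger\Pi)^*g,
\]
which proves \eqref{neg}.

Take $X=L_0$. Since $L_-=0$, \eqref{neg} says that $VL_0\Pi$ is $Z$ times a constant Hermitian matrix. By \eqref{range},
\begin{equation}\label{c1}
L_0\Pi=\Pi A,\qquad S_0A=A^*S_0
\end{equation}
for a constant matrix $A$. The negative part of $LV=VL_0$ then gives $LZ=ZA^*$.

Next take $X=P_0$ and put $Y=VP_0\Pi$. We get
\begin{equation}\label{ker}
Y(x)Z(y)^*+Z(x)Y(y)^*=\Phi(x)\alpha\Phi(y)^* .
\end{equation}
Let $g$ be a test function with $\int Z^*g=0$, and put $\zeta=\int\Phi^*g$. Then \eqref{ker} gives $\zeta^*\alpha\zeta=0$. For any polynomial $\theta$ we may replace $g$ by $\theta(L)g$, which replaces $\zeta$ by $\theta(\La)\zeta$. Since $\alpha$ is definite on each eigenspace of $\La$, it follows that $\zeta=0$. Hence
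\begin{equation}\label{Phi}
\Phi=ZC
\end{equation}
with $C$ constant. By \eqref{ker}, the columns of $Y$ now lie in the span of those of $Z$. Using \eqref{range} again, we find a constant matrix $E$ with
\begin{equation}\label{c2}
P_0\Pi=\Pi E,\qquad S_0E+E^*S_0=C\alpha C^*,\qquad A^*C=C\La .
\end{equation}

We call $(\Pi,S_0,C)$ \emph{soliton data} if $S_0\ge0$, the columns of $\Pi$ are independent exponential polynomials with exponents in $\mathrm{Re}\,k>0$, and \eqref{c1} and \eqref{c2} hold. For such data, $\ker S_0$ is invariant under $A$. For $v\in\ker S_0$, the argument just used applies to $\zeta=C^*v$ and gives $C^*v=0$. So $\ker S_0$ is also invariant under $E$, and $C=S_0\gamma$ for some matrix $\gamma$.

\medskip
Conversely, take soliton data. Then $S>0$ everywhere. Define $L$, $P$ and $\Phi$ by \eqref{dress} and \eqref{Phi}. Formulas \eqref{range} and \eqref{neg} give $L_-=0$ and $P_-=\Phi\alpha\p^{-1}\Phi^*$. As above, $LZ=ZA^*$, so $L\Phi=\Phi\La$. Since $L^{1/m}=VL_0^{1/m}V^\dagger$, the operator $P_+$ is the one in (2.2). Thus \eqref{xf} holds.

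For $v$ in the block $b$, the function $e^{-kx}V(e^{kx}v)=v+O(k^{-1})$ is rational in $k$. By \eqref{Pl} and \eqref{dress}, $V(e^{kx}v)$ is an eigenvector of $P_{\ell_b(k)}$ with eigenvalue $\mu_b(k)$. For generic $\la$ this provides all $md$ eigenvectors, so $\chi=\chi_0$.

\medskip
To solve the $t$-constrained flow, let $Q_0$ be the operator $Q$ of the vacuum. Keep $S_0$ and $C$ fixed, and let $\Pi$ obey the linear equation
\begin{equation}\label{Pit}
\Pi_t=Q_0\Pi .
\end{equation}
This is an ordinary differential equation in a finite-dimensional space of exponential polynomials, and it preserves the conditions on the data. Put $J=\int_{-\infty}^x\Pi_t^*\Pi$ and $Y=V\Pi_t=\Pi_t-ZJ^*$. Then
\[
Z^*Z=-(S^{-1})',\qquad Y^*Z=(JS^{-1})',\qquad Z_t=(Y-ZJ)S^{-1}.
\]
With \eqref{neg} and \eqref{rules}, these identities give
\[
(VQ_0V^\dagger)_-V=(Y\p^{-1}Z^*+Z\p^{-1}Y^*)V=Z_t\p^{-1}\Pi^*+Z\p^{-1}\Pi_t^*=-V_t .
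\]
Since $Q=(VQ_0V^\dagger)_+$, this says that $V_t=QV-VQ_0$. Hence $L_t=[Q,L]$. The negative part of the same equation gives $Z_t=QZ$, so $\Phi_t=Q\Phi$. We have proved the following.

\medskip
\noindent{\bf Theorem 1.} {\it The regular solutions of \eqref{xf} with $\chi=\chi_0$ are exactly
\[
L=VL_0V^\dagger,\qquad \Phi=\Pi S^{-1}C,\qquad V=I-\Pi S^{-1}\p^{-1}\Pi^*,\qquad S=S_0+\int_{-\infty}^x\Pi^*\Pi .
\]
Here $L_0$ runs over the constant unitary conjugates of the given vacuum, and $(\Pi,S_0,C)$ runs over the soliton data for $L_0$. By \eqref{Pit}, each of them extends to a solution of \eqref{xf} and \eqref{tf} that is regular for all real $x$ and $t$.}

\section{The KdV hierarchy}

Let $m=2$ and $L_0=-\p^2+B$. The terms of order zero in $LV=VL_0$ give
\begin{equation}\label{u}
u=B-2w',\qquad w=\Pi S^{-1}\Pi^* .
\end{equation}
We now show that these solutions approach the vacuum at both ends.

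Let $\K$ be the span of the columns of $\Pi$. Choose a basis in which $S_0=0\oplus S_1$ with $S_1>0$. Write $\Pi=(\Pi_0,\Pi_1)$ accordingly, and let $\K_0$ be the span of $\Pi_0$. Both $\K$ and $\K_0$ are invariant under $L_0$ and $P_0$. Let $\E$ be the smallest space that contains $\K$ and is invariant under $\p$ and $B$. It is finite-dimensional, and we give it the inner product of $L^2(-\infty,0)$. On $\E$ put $D=\p$ and $\rho f=f(0)$.

Regard $\widehat\Pi=\Pi(x+\cdot)$ as a map $\C^r\to\E$, and set $\Theta(x)=\widehat\Pi S^{-1}\widehat\Pi^*$. Then
\[
S=S_0+\widehat\Pi^*\widehat\Pi,\qquad w=\rho\Theta\rho^*,\qquad \Theta'=D\Theta+\Theta D^*-\Theta\rho^*\rho\,\Theta .
\]
By the last equation, if $\Theta$ converges exponentially then all its derivatives decay exponentially.

As $x\to+\infty$, $(\widehat\Pi^*\widehat\Pi)^{-1}$ is exponentially small. So $\Theta$ is exponentially close to the orthogonal projection onto $e^{xD}\K$. As $x\to-\infty$, block inversion of $S$ shows that $\Theta$ differs from the projection onto $e^{xD}\K_0$ by at most $\|S_1^{-1}\|\,\|\Pi_1(x+\cdot)\|^2$, which is exponentially small. It therefore suffices to show that $e^{xD}\K'$ converges exponentially whenever $\K'\subset\E$ is invariant under $L_0$.

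We may treat each generalized eigenspace of $L_0$ separately. The one belonging to $\la$ is a direct sum of spaces $\E_b$ on which $B=b$. On $\E_b$, $D$ is the principal square root of $b-L_0$, and hence a polynomial in $L_0$. Its only eigenvalue there is $\sqrt{b-\la}$, whose real part increases strictly with $b$. Let $\K'_b$ consist of the $\E_b$-components of those elements of $\K'$ that have no component with larger $b$. This space is invariant under $L_0$, and hence under $D$. We have $\K'=(1+\Gamma)\bigoplus_b\K'_b$, where $\Gamma$ maps $\K'_b$ into $\bigoplus_{b'<b}\E_{b'}$. Thus
\[
e^{xD}\K'=(1+e^{xD}\Gamma e^{-xD})\bigoplus_b\K'_b
\]
converges exponentially as $x\to+\infty$. Reversing the order of the $b$ gives the same as $x\to-\infty$.

For $\Phi$ we use $C=S_0\gamma$ and
\[
\int_x^\infty\Phi^*\Phi=\gamma^*S_0S^{-1}S_0\gamma,\qquad 0\le S_0-S_0S^{-1}S_0\le S-S_0 .
\]
The last inequality follows from $(S-S_0)S^{-1}(S-S_0)\ge0$. Therefore
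\begin{equation}\label{mass}
\int_{-\infty}^\infty\Phi^*\Phi=\gamma^*S_0\gamma ,
\end{equation}
with exponentially small tails. The equation $\Phi''=u\Phi-\Phi\La$ turns this into pointwise decay of $\Phi$ and its derivatives.

Finally, $M$ depends continuously on $u,\dots,u^{(n-1)},\Phi,\Phi'$, while $\chi$ does not depend on $x$. This gives the implication (a)$\Rightarrow$(b) below. Theorem 1 gives (b)$\Rightarrow$(c), and we have just proved (c)$\Rightarrow$(d).

\medskip
\noindent{\bf Theorem 2.} {\it For a regular solution of \eqref{kf}, the following are equivalent.
\begin{itemize}
\item[(a)] Along some sequence $|x_\nu|\to\infty$, $u$ has a limit and $u',\dots,u^{(n-1)},\Phi,\Phi'$ tend to zero.
\item[(b)] Its integrals of motion $\chi$ are those of a vacuum.
\item[(c)] It is given by \eqref{u} and \eqref{Phi}, for some Hermitian $B$ and some soliton data.
\item[(d)] For some $B$, the functions $u-B$ and $\Phi$ and all their derivatives decay exponentially as $x\to\pm\infty$.
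\end{itemize}
The matrix $B$ in (c) and (d) is the limit in (a).}

\medskip
The data simplify if $B$ is scalar or if $n=1$. In these cases $\K$ and $\K_0$ are invariant under $\p$, since $\p$ acts on $\E$ as a polynomial in $L_0$ or as a multiple of $P_0$. They are then invariant under $B$ as well. Hence the operator $V_0$ built from $\Pi_0$ and the constant matrix $0$ commutes with translations and with $B$. Put $\widetilde\Pi=V_0\Pi_1$. Block inversion of $S$ gives
\[
w=\Pi_0S_{00}^{-1}\Pi_0^*+\widetilde\Pi\widetilde S^{-1}\widetilde\Pi^*,\qquad \Phi=\widetilde\Pi\widetilde S^{-1}C_1,\qquad \widetilde S=S_1+\int_{-\infty}^x\widetilde\Pi^*\widetilde\Pi ,
\]
where $S_{00}$ is the upper left block of $S$ and $C_1$ is the lower block of $C$. The first term of $w$ is constant. By \eqref{range}, the kernel of $V_0$ on $\K$ is $\K_0$. So $(\widetilde\Pi,S_1,C_1)$ are soliton data for the same solution, with $A$ and $E$ replaced by their lower right blocks.

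We may therefore assume $S_0>0$. By \eqref{c1}, $A$ is then diagonalizable with real eigenvalues. Diagonalizing $L_0$ and $B$ together on $\K$, we get
\begin{equation}\label{diag}
\Pi=\beta e^{Kx},\qquad K=\mathrm{diag}(\kappa_1,\dots,\kappa_r)>0,
\end{equation}
where each column of the constant matrix $\beta$ is an eigenvector of $B$. For $B=0$ we can also arrange $S_0=I$, and the conditions become
\[
K^2C=-C\La,\qquad C\alpha C^*=2Kp(-K^2).
\]
For $d=1$ the $\kappa_i$ are distinct, and \eqref{u} is the $r$-soliton
\begin{equation}\label{sol}
u=-2\p^2\ln\det\Big(\delta_{ij}+\frac{\bar\beta_i\beta_j}{\kappa_i+\kappa_j}\,e^{(\kappa_i+\kappa_j)x}\Big).
\end{equation}
The constants $\beta_i\neq0$ are free. A wave number $\kappa>0$ may occur exactly when
\[
p(-\kappa^2)=0,\qquad\text{or}\qquad -\kappa^2=\la_j\ \text{ and }\ \alpha_jp(\la_j)>0\ \text{ for some } j .
\]

For $p=1$ and $\alpha_j=2\sqrt{-\la_j}$ this is the solution of [3]. (That paper writes the constraint with the opposite sign, so its regular solutions have imaginary eigenfunctions.) For $N=0$, any solution $u\in H^{2\deg p}(\mathbb R)$ is smooth and satisfies (a) with limit $0$. It is therefore of the form \eqref{sol}, and each $-\kappa_i^2$ is a root of $p$. This answers the question of [9] for all orders and all real coefficients.

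For non-scalar $B$ and $n>1$, singular $S_0$ cannot be avoided. Take $B=\mathrm{diag}(b_1,b_2)$ with $b_1<b_2$, any complex $\la\notin[b_1,\infty)$, and
\[
k_j=\sqrt{b_j-\la},\qquad \Pi=(e^{k_1x},e^{k_2x})^T,\qquad S_0=0,\qquad C=0 .
\]
These are soliton data if $\mu_{b_1}(k_1)=\mu_{b_2}(k_2)$. This imposes two real linear conditions on $p$, so it holds for some $p\ne0$ of degree at most two. Here $\int(u-B)=4\,\mathrm{diag}(\mathrm{Re}\,k_1,-\mathrm{Re}\,k_2)$ is indefinite. If $S_0>0$, on the other hand, then $\int(u-B)=-2w(+\infty)\le0$. Transparent multichannel potentials of this kind appear in [18].

\section{The lowest constrained flow}

For $p=1$ and $\alpha=I$, \eqref{kf} gives $u=B-2\Phi\Phi^*$ and the matrix Garnier system (cf.\ [19])
\begin{equation}\label{gar}
\Phi''+2\Phi\Phi^*\Phi=B\Phi-\Phi\La .
\end{equation}
We impose no sign condition on $B$ or $\La$. Let $\mathcal F$ be the space of solutions of $F''=BF-F\La$ that decay at $-\infty$. Its elements are
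\[
F=\sum_{b>\la}F_{b\la}\,e^{\sqrt{b-\la}\,x},
\]
where $F_{b\la}$ maps the $\la$-eigenspace of $\La$ to the $b$-eigenspace of $B$. Writing each $F_{b\la}$ as a sum of rank-one maps gives $F=\beta X\gamma$, with $X=e^{Kx}$ as in \eqref{diag}. Define $G$, $H$ and $\Phi_F$ by
\begin{equation}\label{PhiF}
KG+GK=\beta^*\beta,\qquad KH+HK=\gamma\gamma^*,\qquad \Phi_F=\beta X(I+HXGX)^{-1}\gamma .
\end{equation}
The matrices $G$ and $H$ are the Gram matrices on $(-\infty,0)$ of the columns of $\beta X$ and of $X\gamma$'s rows. So they are nonnegative, and the inverse exists. They are positive definite if the factorization is minimal, that is, if $r=\sum\mathrm{rank}\,F_{b\la}$. Indeed, two different blocks with the same $b-\la$ differ in both $b$ and $\la$, and so are orthogonal on both sides.

For very negative $x$, the Neumann series gives
\begin{equation}\label{ser}
\Phi_F(x)=F(x)-\int_{-\infty}^0\!\int_{-\infty}^0F(x+y)F(x+y+z)^*F(x+z)\,dy\,dz+\cdots ,
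\end{equation}
and every term depends only on $F$. By analyticity, $\Phi_F$ is independent of the factorization. Using one column for each matrix entry of $F$ shows that it is real-analytic in $F$.

Now compare this with Section 4, where $E=K$. Under the substitution $H=S_0^{-1}$, $\gamma=HC$, conditions \eqref{c1} and \eqref{c2} become $A\gamma=\gamma\La$ and the second equation of \eqref{PhiF}. Formula \eqref{Phi} becomes $\Phi=\Phi_F$. So the solutions in Theorem 2 are exactly the $\Phi_F$.

By \eqref{ser}, the map $F\mapsto(\Phi_F(0),\Phi_F'(0))$ is an injective immersion near $F=0$. The map $F\mapsto\Phi_F$ commutes with translations, and translations contract $\mathcal F$ to $0$. So it is an injective immersion everywhere.

For a minimal factorization, \eqref{mass} reads $\int\Phi^*\Phi=\gamma^*H^{-1}\gamma$, and $H$ commutes with $A$. Let $\Phi_\la$ consist of the columns of $\Phi$ with $\la_j=\la$. Taking the trace of $H^{-1}(KH+HK)$ on the $\la$-eigenspace of $A$ gives
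\begin{equation}\label{quant}
\int_{-\infty}^\infty\mathrm{tr}\,\Phi_\la^*\Phi_\la=2\sum_{b>\la}\sqrt{b-\la}\ \mathrm{rank}\,F_{b\la}.
\end{equation}

\medskip
We turn to the linearization of \eqref{gar} at $\Phi_F$. It is an exponentially small perturbation of $F''=BF-F\La$. By asymptotic integration [20, Ch.~3], its solutions that tend to zero at $-\infty$ form a space of the same real dimension as $\mathcal F$. The variations $\dot\Phi$ of $\Phi_F$ in directions $\dot F\in\mathcal F$ decay at $-\infty$ by \eqref{ser}, and $\dot F\mapsto\dot\Phi$ is injective. So they make up this whole space. We must decide which of them also decay at $+\infty$.

Suppose first that $\dot F$ is tangent to the manifold on which all the ranks of the $F_{b\la}$ are fixed. Then it comes from varying $\beta$ and $\gamma$ in a minimal factorization. The formula
\[
\Phi_F=\beta G^{-1}\big(I+X^{-1}H^{-1}X^{-1}G^{-1}\big)^{-1}X^{-1}H^{-1}\gamma
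\]
shows that $\dot\Phi$ decays exponentially at $+\infty$.

Suppose next that $\dot F\neq0$ is normal to that manifold. Then minimal factorizations of $F$ and $\dot F$, labelled $0$ and $1$, combine into a minimal factorization of $F+\dot F$. Let $G,H>0$ belong to the combined factorization. For real $\varepsilon$, $\Phi_{F+\varepsilon\dot F}$ is given by \eqref{PhiF} with $X=\mathrm{diag}(e^{K_0x},\varepsilon e^{K_1x})$. With $\mathcal R=X(I+HXGX)^{-1}$, differentiation at $\varepsilon=0$ gives
\[
\dot\Phi=\beta\big[(I+XHXG)^{-1}\dot X(I+HXGX)^{-1}-\mathcal RH\dot XG\mathcal R\big]\gamma,\qquad \dot X=\mathrm{diag}(0,e^{K_1x}).
\]
As $x\to+\infty$ we have $\mathcal R\to0$, and the second block column of $(I+XHXG)^{-1}$ tends to
\[
U=\begin{pmatrix}-G_{00}^{-1}G_{01}\\ I\end{pmatrix}.
\]
Put $\tilde\beta=\beta U$ and $\widetilde G=U^*GU>0$. The upper block of $GU$ vanishes, so
\[
\tilde\beta^*\tilde\beta=K_1\widetilde G+\widetilde GK_1 .
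\]
Thus $\tilde\beta$ is injective on each eigenspace of $K_1$. The same argument with $H$ in place of $G$ shows that the second block row of $(I+HXGX)^{-1}\gamma$ tends to a matrix $\tilde\gamma$ whose adjoint has this property too. Let $\kappa$ be the largest eigenvalue of $K_1$, with eigenprojection $e_\kappa$. Then
\[
e^{-\kappa x}\dot\Phi\to\tilde\beta e_\kappa\tilde\gamma\ne0 ,
\]
so $\dot\Phi$ grows. This proves the following.

\medskip
\noindent{\bf Theorem 3.} {\it The map $F\mapsto\Phi_F$ is a bijection from $\mathcal F$ onto the set of $H^1(\mathbb R)$ solutions of \eqref{gar}. Their masses are given by \eqref{quant}. The $H^1$ kernel of the linearized equation at $\Phi_F$ is exactly the tangent space to the family of solutions having the same ranks as $F$.}

\medskip
The real solutions with $d=1$ and $B=0$ are those of [6]. The real symmetric solutions with $d=N=2$ and $B=-\La$ are those of [8].

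\section{Conclusion}

On the vacuum level of the integrals, regularity on the $x$-axis forces the solution of a self-adjoint constrained flow to come from a positive Gram matrix. The $x$- and $t$-constrained flows then reduce to linear equations for $\Pi$ and algebraic conditions on $S_0$ and $C$. For the matrix KdV hierarchy these solutions are exactly the ones that decay to a constant background.

For higher-order operators they need not decay. For example, $L_0=\p^4$, $P_0=\p^3-\p$, $\Pi=e^{x/\sqrt2}\cos(x/\sqrt2)$ and $S_0=0$ give a periodic solution. We have not treated non-self-adjoint operators, vacua with non-commuting coefficients, or orders $m$ and $n$ with a common factor. Nondegeneracy has been proved only for \eqref{gar}.

\section*{References}
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Zeng Y, 1994, Physica D 73, 171.
\item Oevel W and Strampp W, 1993, Commun. Math. Phys. 157, 51.
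\item Zeng Y, 2000, Deriving $N$-soliton solutions via constrained flows, J. Phys. A 33, L115.
\item Zeng Y and Dai H, 2001, J. Phys. A 34, L657.
\item Frank R L, Gontier D and Lewin M, 2021, Commun. Math. Phys. 384, 1783.
\item Guo Y, Luo Y and Wei J, 2026, arXiv:2606.16544.
\item Chen B, Guo Y, Luo Y and Wei J, 2026, arXiv:2610.17941.
\item Luo X, Wei C, Wei J and Zhen M, 2026, arXiv:2610.04411.
\item Albert J P and Nguyen N V, 2017, arXiv:1710.09005.
\item Burchnall J L and Chaundy T W, 1923, Proc. London Math. Soc. 21, 420.
\item Krichever I M, 1977, Funct. Anal. Appl. 11, 12.
\item Matveev V B and Salle M A, 1991, Darboux Transformations and Solitons (Berlin: Springer).
\item Oevel W and Schief W, 1993, Darboux theorems and the KP hierarchy, in Applications of Analytic and Geometric Methods to Nonlinear Differential Equations (Dordrecht: Kluwer).
\item Fritzsche B, Kirstein B, Roitberg I Ya and Sakhnovich A L, 2017, arXiv:1701.08011.
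\item Dubrovin B A and Natanzon S M, 1989, Math. USSR Izv. 32, 269.
\item Dickey L A, 2003, Soliton Equations and Hamiltonian Systems, 2nd edn (Singapore: World Scientific).
\item Gohberg I, Lancaster P and Rodman L, 1982, Matrix Polynomials (New York: Academic Press).
\item Chabanov V M and Zakhariev B N, 1993, Phys. Lett. B 319, 13.
\item Fordy A P, Wojciechowski S and Marshall I, 1986, Phys. Lett. A 113, 395.
\item Coddington E A and Levinson N, 1955, Theory of Ordinary Differential Equations (New York: McGraw-Hill).
\end{enumerate}

\end{document}
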